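# A short proof of the validity of the variable-depth Camassa–Holm and KdV approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Israwi proved that variable-depth Camassa–Holm and KdV equations approximate the Green–Naghdi system with error $O(\mu^2t)$ for times of order $1/\varepsilon$. We give a short, self-contained proof. With the extra unknown $w=\sqrt\mu\,u_x$, the Green–Naghdi and Camassa–Holm equations become first-order symmetric systems on a fixed translation-invariant subspace of $L^2$. One elementary energy estimate, which also covers KdV, then gives existence and uniqueness for all three equations, as well as the error bound.

## 1. The result

### 1.1 Statement

Let $b:\mathbb R\to\mathbb R$ be smooth and bounded together with all its derivatives. Put
$$c(x)=\sqrt{1-\beta b(\alpha x)},\qquad h=c^2+\varepsilon\zeta .$$
The Green–Naghdi system considered in [1] is
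$$\zeta_t+(hu)_x=0,\qquad u_t+\zeta_x+\varepsilon uu_x=\frac{\mu}{3h}(h^3\Gamma)_x,\qquad \Gamma=u_{xt}+\varepsilon uu_{xx}-\varepsilon u_x^2 . \tag{GN}$$
Its solutions are required to have depth $h$ bounded below by a positive constant. We consider two approximations.

**The Camassa–Holm approximation.** Fix $B<0$ and $\sigma\in\{0,1\}$. Set
$$\tilde A=\tfrac16c^5+Bc,\quad \tilde E=-\tfrac5{12}c^4-\tfrac32B+3\sigma B(1-c^4),\quad \tilde F=-\tfrac{41}{24}c^4-\tfrac92B+9\sigma B(1-c^4).$$
One solves
$$u_t+cu_x+\tfrac32c_xu+\tfrac32\varepsilon uu_x+\mu(\tilde Au_{xxx}+Bu_{xxt})=\varepsilon\mu\tilde Euu_{xxx}+\tfrac12\varepsilon\mu\big((\tilde Fu)_xu_x\big)_x \tag{CH}$$
and defines
$$\zeta=cu+\tfrac14\varepsilon u^2+\tfrac16\mu c^4u_{xt}-\varepsilon\mu c^4\big(\tfrac16uu_{xx}+\tfrac5{48}u_x^2\big). \tag{1.1}$$

**The KdV approximation.** One solves
$$\zeta_t+c\zeta_x+\tfrac12c_x\zeta+\tfrac3{2c}\varepsilon\zeta\zeta_x+\tfrac16\mu c^5\zeta_{xxx}=0 \tag{KdV}$$
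and defines
$$u=\tfrac1c\big(\zeta-\tfrac{\varepsilon}{4c^2}\zeta^2+\tfrac16\mu c^4\zeta_{xx}\big). \tag{1.2}$$

Fix $M\ge2$. We assume
$$0<\varepsilon,\mu\le M,\qquad 0\le\alpha,\beta\le M,\qquad c\ge 1/M,\qquad \alpha\beta\le M\min(\varepsilon,\mu^2), \tag{1.3}$$
and in addition
$$\varepsilon^2\le M\mu\ \text{ and }\ \sigma\varepsilon\beta\le M\mu\quad\text{for (CH)},\qquad\qquad \varepsilon\le M\mu\quad\text{for (KdV)}. \tag{1.4}$$
We write $\|\cdot\|_j$ for the norm of $H^j(\mathbb R)$.

**Theorem 1.** *There is an absolute integer $\ell\ge3$ with the following property. Let $k\ge5$ be an integer and let $n=k+\ell$. There are $T,C>0$, depending only on $b,B,M,k$, such that the following holds on $I=[0,T/\varepsilon]$, for either approximation and for all parameters satisfying (1.3) and (1.4).*

*(a) For every initial datum of $H^n$ norm at most $M$, the scalar equation has a unique solution in $C(I;H^n)$. The other component of $(\zeta,u)$, given by (1.1) or (1.2), belongs to $C(I;H^{n-2})$.*

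*(b) If $c^2+\varepsilon\zeta(0)\ge1/M$, then (GN) has a unique solution $(\underline\zeta,\underline u)\in C(I;H^k\times H^k)$ with initial value $(\zeta,u)(0)$, and*
$$\|\underline\zeta(t)-\zeta(t)\|_{k-2}+\|\underline u(t)-u(t)\|_{k-2}\le C\mu^2t\qquad(t\in I).$$
*In particular, the error in $L^\infty([0,t]\times\mathbb R)$ is $O(\mu^2t)$.*

### 1.2 Relation to Israwi's theorem

The main result of [1] is the full justification of these two models, stated there as Theorems 3 and 4. We use the numbering and formulas of the arXiv version. Theorem 1 contains that result, as follows.

* The coefficients in [1] are those with $\sigma=1$ and $B=p-\frac16$.
* Theorem 3 of [1] assumes $\varepsilon=O(\sqrt\mu)$, $\alpha\beta=O(\varepsilon)$, $\alpha\beta=O(\mu^2)$ and $\beta=O(\varepsilon)$. Theorem 4 assumes $\varepsilon=O(\mu)$, $\alpha\beta=O(\varepsilon^2)$ and $\beta=O(\varepsilon)$. Each set of assumptions implies ours.
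* We have made explicit three conventions of [1]: $\alpha$ is bounded, $T$ depends on a bound for the data, and the depth is positive. In the regimes of [1], our lower bounds on $c$ and on the initial depth are automatic for small $\mu$.
* Given a real $s\ge0$, choose $k>s$. The indices in [1] are then $D=k-s$ and $P=n-s$.

The printed Theorem 4 needs two corrections. First, the Sobolev exponents of $\zeta$ and $u$ are interchanged. Second, the error is written as $O(\varepsilon^2t)$. This agrees with our bound when $\varepsilon$ and $\mu$ are comparable, and we show in Section 6 that it is false when $\varepsilon/\mu\to0$.

Theorem 1 is slightly more general than [1]. For (KdV), and for (CH) with $\sigma=0$, the bottom amplitude $\beta$ need not be small.

### 1.3 Previous proofs, and what is new

The flat-bottom Camassa–Holm result is due to Constantin and Lannes [2]. Besides a consistency computation, the proof in [1] uses three separate theories:

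1. an iteration scheme for (CH), with pseudodifferential commutator estimates;
2. a weighted energy method for (KdV), with a second-order commutator expansion;
3. the Nash–Moser existence and stability theorem for Green–Naghdi of Alvarez-Samaniego and Lannes [3].

The shortest route I know in the literature replaces the third item by Israwi's later Picard scheme [4], which extends work of Li [5]; see also [6]. That scheme needs uniform estimates for the inverse of a variable-coefficient elliptic operator and for commutators with this inverse. It leaves the first two items unchanged. Inci's Lagrangian method [7] gives local well-posedness for Green–Naghdi, but does not address uniformity in $\varepsilon$ and $\mu$.

**What is new here is that a single elementary statement, Proposition 2, replaces all three theories.** It is proved in full from the Leibniz rule, the embedding $H^1\subset L^\infty$, interpolation of Sobolev norms, Gronwall's lemma and the Picard–Lindelöf theorem. The point is that the constraint $w=\sqrt\mu\,u_x$ has constant coefficients. It therefore commutes with differentiation and produces no term in the energy identity, so uniformity in $\mu$ is automatic.

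The ingredients have precedents. Constrained first-order forms of dispersive equations are used in relaxation and projection methods [8, 9, 10]; in particular, [10] introduces $u_x$ as an unknown for the BBM equation. Projected symmetric systems arise as singular limits in [10, 12]. We solve such systems directly, by the classical argument for symmetric hyperbolic systems [11, Chapter 2]. Changes of variable and unknown are standard for variable-coefficient KdV equations; see for example [13]. Section 4 reduces consistency to the flat-bottom identities of [2], which we verify.

## 2. Symmetric systems on a subspace

Write $\partial=\partial_x$, let $(\cdot,\cdot)$ be the $L^2$ inner product, and let $J_N$ be the Fourier cut-off to $[-N,N]$. The Leibniz rule and $H^1\subset L^\infty$ give
$$\|fg\|_j\le C\|f\|_l\|g\|_j\qquad(0\le j\le l,\ \ l\ge1). \tag{2.1}$$

Call a function $a(x)$, which may depend on the parameters, *regular* if $a$ and each of its derivatives are bounded uniformly in the parameters. Call it *slow* if both $a$ and $a_x/\varepsilon$ are regular.

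Let $G$ be a closed subspace of $L^2(\mathbb R;\mathbb R^d)$ that is invariant under translations and under every $J_N$. Then $G^\perp$ has the same invariances. Taking difference quotients, we see that
$$\partial(G\cap H^1)\subset G,\qquad \partial(G^\perp\cap H^1)\subset G^\perp. \tag{2.2}$$

For $0<\varepsilon\le M$, consider the problem
$$V(t)\in G,\qquad \mathcal L(V):=S_0(V)V_t+S_1(V)V_x+\kappa V_{xxx}-\varepsilon\Phi(V)\in G^\perp, \tag{2.3}$$
under three hypotheses.

* **(H1)** $S_0$ and $S_1$ are symmetric matrices. Their entries are polynomials of fixed degree in $\varepsilon V$, with slow coefficients.
* **(H2)** $\kappa$ is a constant with $|\kappa|\le M$, and either $\kappa=0$ or $S_0=\mathrm{Id}$.
* **(H3)** $\Phi(0)=0$. For $l\ge2$ and $0\le j\le l$, we have $\|\Phi(V)-\Phi(\tilde V)\|_j\le C\|V-\tilde V\|_j$ on bounded subsets of $G\cap H^l$, uniformly in the parameters.

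We say that a $G$-valued function $V$ *has residual $\rho$* if $\mathcal L(V)-\rho\in G^\perp$.

**Proposition 2.** *Let $k\ge5$ and $R,\nu>0$. There are $T,C>0$, depending only on $k,R,\nu,M$ and the bounds in (H1)–(H3), with the following properties. Let $V_0\in G$ satisfy $\|V_0\|_k\le R$ and $S_0(V_0)\ge2\nu$.*

*(i) Problem (2.3) has a solution $V\in C_tH^k\cap C^1_tH^1$ on $|t|\le T/\varepsilon$ with $V(0)=V_0$, $\|V\|_k\le C$ and $S_0(V)\ge\nu$. On any subinterval containing $0$, it is the only solution in $C_tH^3\cap C^1_tH^1$ with this initial value.*

*(ii) Let $\kappa=0$. On such a subinterval, let $\tilde V\in C^1_t(G\cap H^k)$ have residual $\tilde\rho$, with $\tilde V(0)=V_0$ and $\|\tilde V\|_k+\|\tilde V_t\|_k\le R$. Then*
$$\|V(t)-\tilde V(t)\|_{k-2}\le C|t|\,\sup\|\tilde\rho\|_{k-2}.$$

*Proof.* **Step 1: the linear estimate.** Suppose that
$$\|V\|_k\le K,\qquad S_0(V)\ge\nu, \tag{2.4}$$
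and write $S_m=S_m(V)$ for $m=0,1$. Constants may now depend on $K$.

By (H1) and (2.1), multiplication by $S_m$ has norm at most $C$ on $H^j$ for $j\le k-1$, and multiplication by $\partial S_m$ has norm at most $C\varepsilon$. Since $[\partial^i,S_m]g=\sum_{l<i}\partial^l\big((\partial S_m)\,\partial^{i-1-l}g\big)$, it follows that
$$\|[\partial^i,S_m]g\|_0\le C\varepsilon\|g\|_{i-1}\qquad(1\le i\le k). \tag{2.5}$$

Let $W(t)\in G$ satisfy
$$S_0W_t+S_1W_x+\kappa W_{xxx}-f\in G^\perp. \tag{2.6}$$
By (2.2), we may apply $\partial^i$ to (2.6) and pair the result with $\partial^iW_t$ or $\partial^iW$, exactly as if (2.6) were an equation. In each use below, $W$ has the regularity that this requires.

Pairing with $\partial^iW_t$ gives
$$\nu\|\partial^iW_t\|_0\le C\big(\|W_t\|_{i-1}+\|W\|_{i+1}+|\kappa|\|W\|_{i+3}+\|f\|_i\big),$$
where the first term on the right is absent for $i=0$. By induction,
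$$\|W_t\|_i\le C\big(\|W\|_{i+1}+|\kappa|\|W\|_{i+3}+\|f\|_i\big)\qquad(0\le i\le k-1). \tag{2.7}$$

For $j\le k$, put $e_j=\sum_{i\le j}(S_0\partial^iW,\partial^iW)$, which is comparable to $\|W\|_j^2$. Now pair with $\partial^iW$. The matrices are symmetric and $\partial^3$ is skew-symmetric, so
$$e_j'=\sum_{i\le j}\Big((\partial_tS_0+\partial_xS_1)\partial^iW+2\partial^if-2[\partial^i,S_0]W_t-2[\partial^i,S_1]W_x,\ \partial^iW\Big).$$
If $S_0=\mathrm{Id}$, the first commutator vanishes. Otherwise $\kappa=0$, and it is controlled by (2.5) and (2.7). Hence, provided $|\partial_tS_0|\le C\varepsilon$,
$$|e_j'|\le C\big(\varepsilon\|W\|_j+\|f\|_j\big)\|W\|_j. \tag{2.8}$$
By (H1), the proviso holds whenever $\|V_t\|_1\le C$.

**Step 2: differences.** Let $V$ satisfy (2.4) and $\|V_t\|_1\le C$. Suppose that $V$ and $\tilde V$ have residuals $\rho$ and $\tilde\rho$. Then $W=V-\tilde V$ satisfies (2.6) with
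$$f=\rho-\tilde\rho+\varepsilon\big(\Phi(V)-\Phi(\tilde V)\big)-\big(S_0(V)-S_0(\tilde V)\big)\tilde V_t-\big(S_1(V)-S_1(\tilde V)\big)\tilde V_x .$$
Let $j\le k-2$ and $l=\max(j,1)$. Assume that $\tilde V$ is bounded in $H^{l+2}$ and $\tilde V_t$ is bounded in $H^l$. Then (H1), (H3) and (2.1) give $\|f\|_j\le\|\rho-\tilde\rho\|_j+C\varepsilon\|W\|_j$. By (2.8) and Gronwall's lemma,
$$\|W(t)\|_j\le Ce^{C\varepsilon|t|}\big(\|W(0)\|_j+|t|\sup\|\rho-\tilde\rho\|_j\big). \tag{2.9}$$

**Step 3: approximate solutions.** Let $\Pi_N$ be the orthogonal projection onto the closed subspace $G_N=J_NG$. All Sobolev norms are equivalent on $G_N$. Where $S_0(V)$ is uniformly positive, $\Pi_NS_0(V)$ is a coercive, hence invertible, operator on $G_N$. Thus
$$\Pi_N\mathcal L(V^N)=0,\qquad V^N(0)=J_NV_0$$
is an ordinary differential equation in $G_N$ with locally Lipschitz right-hand side.

For large $N$ we have $S_0(J_NV_0)\ge\frac32\nu$. The energy $e_k$ of $V^N$ is initially at most some constant $C_0=C_0(R)$. Define $K$ by $\nu K^2=4C_0$.

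As long as $V^N$ satisfies (2.4), apply Step 1 in $G_N$, with $W=V^N$ and $f=\varepsilon\Phi(V^N)$. From (2.7),
$$\|V^N_t\|_{k-3}\le C,\qquad\text{and}\qquad \|V^N_t\|_{k-1}\le C\ \text{ if }\kappa=0. \tag{2.10}$$
Then (H1) and (2.8) give
$$|\partial_tS_0(V^N)|\le C_1\varepsilon,\qquad |e_k'|\le C_1\varepsilon. \tag{2.11}$$
Choose $T$ with $C_1T\le\min(C_0,\nu/4)$. For $|t|\le T/\varepsilon$, these bounds improve (2.4) to $\|V^N\|_k^2\le K^2/2$ and $S_0(V^N)\ge\frac54\nu$. The vector field is bounded on the set (2.4). So $V^N$ exists on the whole interval and satisfies (2.4), (2.10) and (2.11) there.

**Step 4: the limit.** We have $J_N\mathcal L(V^N)\in G^\perp$, and $\mathcal L(V^N)$ is bounded in $H^1$. Hence $V^N$ has residual $(1-J_N)\mathcal L(V^N)$, whose $L^2$ norm is at most $C/N$.

By (2.9) with $j=0$, the sequence $V^N$ is Cauchy in $C_tL^2$, and so in $C_tH^{k-1}$ by interpolation. By (2.7) with $i=0$, applied to differences, $V_t^N$ is Cauchy in $C_tL^2$. By (2.10) it is then Cauchy in $C_tH^1$, and in $C_tH^{k-2}$ if $\kappa=0$.

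The limit $V$ therefore solves (2.3) and satisfies (2.4) and (2.10). Estimate (2.9) with $j=0$ gives uniqueness. With $j=k-2$ it gives (ii).

It remains to prove continuity in $H^k$. Since $V$ is bounded in $H^k$ and continuous in $L^2$, it is weakly continuous in $H^k$. Equip $H^k$ with the equivalent Hilbert norm $|U|_*^2=\sum_{i\le k}(S_0(V_0)\partial^iU,\partial^iU)$. By (2.11) and weak lower semicontinuity,
$$|V(t)|_*^2\le|V_0|_*^2+C|t|.$$
Together with weak continuity, this gives $V(t)\to V_0$ in $H^k$ as $t\to0$. Restarting the construction at any other time and using uniqueness gives continuity at that time. ∎

## 3. The three equations have the form (2.3)

By (1.3),
$$|\partial^jc|\le C_j\alpha\beta\le C_j'\min(\varepsilon,\mu^2)\qquad(j\ge1). \tag{3.1}$$
So every smooth function of $c>0$ is slow.

Put $\delta=\sqrt\mu$. For (GN) take $V=(\zeta,u,w)$, and for (CH) take $V=(u,w)$. In both cases let
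$$G=\{V\in L^2:\ w=\delta u_x\},\qquad \kappa=0.$$
This subspace is closed and has the required invariances. By the definition of the weak derivative,
$$(f_\zeta,f_u,f_w)\in G^\perp\iff f_\zeta=0\ \text{ and }\ f_u=\delta\,\partial f_w. \tag{3.2}$$
For (CH), the $\zeta$ component is omitted.

The map $Q(V)=wu_x=\delta u_x^2$ satisfies (H3). To see this, put $u_\pm=u\pm\tilde u$ and $w_\pm=w\pm\tilde w$. On $G$ we have
$$Q(V)-Q(\tilde V)=(\partial u_+)\,w_-,\qquad \partial\big(Q(V)-Q(\tilde V)\big)=\partial w_+\,\partial u_-+\partial u_+\,\partial w_- .$$
Apply (2.1) to the first identity when $j<l$, and also to the second when $j=l$. By (2.1) again, **every polynomial in $V$ and $Q$ with regular coefficients and no constant term satisfies (H3).**

### Green–Naghdi

Define $\mathcal L(V)$ by
$$\begin{aligned}
f_\zeta&=\zeta_t+\varepsilon u\zeta_x+hu_x+(c^2)_xu,\\
f_u&=h(u_t+\varepsilon uu_x+\zeta_x),\\
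f_w&=\tfrac13h^3(w_t+\varepsilon uw_x-\varepsilon Q).
\end{aligned}$$
Since $\delta f_w=\frac\mu3h^3\Gamma$, condition (3.2) is exactly (GN). Here
$$S_0=\begin{pmatrix}1&0&0\\0&h&0\\0&0&h^3/3\end{pmatrix},\quad S_1=\varepsilon uS_0+\begin{pmatrix}0&h&0\\h&0&0\\0&0&0\end{pmatrix},\quad \Phi=\begin{pmatrix}-\varepsilon^{-1}(c^2)_xu\\0\\h^3Q/3\end{pmatrix}.$$
Hypotheses (H1)–(H3) hold, and positivity of $S_0$ is positivity of the depth.

### Camassa–Holm

Let $q=\varepsilon\tilde Eu-\tilde A$. The Leibniz rule gives
$$qu_{xxx}=\big[qu_{xx}-\tfrac12\varepsilon\tilde Eu_x^2-(\varepsilon\tilde E_xu-\tilde A_x)u_x\big]_x+\tfrac32\varepsilon\tilde E_xu_x^2+(\varepsilon\tilde E_{xx}u-\tilde A_{xx})u_x .$$
Hence (CH) is exactly $f_u=\delta\,\partial f_w$, where
$$\begin{aligned}
f_u&=u_t+(c+\tfrac32\varepsilon u)u_x+\Big\{\tfrac32c_xu-\tfrac32\varepsilon\tilde E_xw^2-\delta(\varepsilon\tilde E_{xx}u-\tilde A_{xx})w\Big\},\\
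f_w&=-Bw_t+qw_x+\Big\{\tfrac12\varepsilon(\tilde F-\tilde E)Q+\big(\tilde A_x-\varepsilon\tilde E_xu+\tfrac12\varepsilon\tilde F_xu\big)w\Big\}.
\end{aligned}$$
Thus $S_0=\operatorname{diag}(1,-B)>0$ and $S_1=\operatorname{diag}(c+\frac32\varepsilon u,\,q)$. Each term in braces contains either $\varepsilon$ or a derivative of a slow function. So the braces have the form $-\varepsilon\Phi(V)$, with $\Phi$ satisfying (H3).

### KdV

Put $a=c^{5/3}$, $y=\int_0^xdx'/a(x')$ and $\zeta=az$. Then $\partial_y=a\partial_x$. This transformation preserves regular and slow functions, and the $H^j$ norms of $\zeta$ in $x$ and of $z$ in $y$ are uniformly equivalent. Direct differentiation gives
$$(az)_x=z_y+a_xz,\qquad a^2(az)_{xxx}=z_{yyy}+(2aa_{xx}-a_x^2)z_y+a^2a_{xxx}z .$$
Since $c^5=a^3$, dividing (KdV) by $a$ yields
$$z_t+\Big(\frac ca+\frac\mu6(2aa_{xx}-a_x^2)+\frac{3\varepsilon z}{2c}\Big)z_y+\frac\mu6z_{yyy}+\Big\{\Big(\frac ca+\frac{3\varepsilon z}{2c}\Big)a_x+\frac\mu6a^2a_{xxx}+\frac{c_x}2\Big\}z=0 .$$
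This is (2.3) with $G=L^2$, $S_0=1$ and $\kappa=\mu/6$. Again each term in braces contains a derivative of a slow function, so (H1)–(H3) hold.

### Proof of Theorem 1(a)

Let $v$ denote the scalar unknown: $v=u$ for (CH) and $v=\zeta$ for (KdV). Apply Proposition 2(i), with index $n-1$ for (CH) and index $n$ for (KdV). We obtain a solution $v\in C(I;H^n)$ with $\|v\|_{n-1}\le C$. For (CH), the last derivative comes from $\delta u_x=w\in C(I;H^{n-1})$.

The two equations can also be written as
$$v_t=(1+\mu B\partial^2)^{-1}\mathcal P(v)\qquad\text{and}\qquad v_t=\mathcal P(v),$$
where in each case $\mathcal P$ is a differential polynomial of order three with regular coefficients and no constant term. Thus every solution in $C(I;H^n)$ has the time regularity required for uniqueness in Proposition 2. For (CH) we also get $u_t\in C(I;H^{n-1})$. So (1.1) and (1.2) define elements of $C(I;H^{n-2})$. This proves (a). ∎

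Since $B<0$, the multiplier $(1+\mu B\partial^2)^{-1}$ has norm at most $1$ on every $H^j$. Differentiating the equations in time therefore gives the uniform bounds
$$\|\partial_t^iv\|_{n-1-3i}\le C\qquad\text{whenever } n-1-3i\ge1, \tag{3.3}$$
together with continuity in time in these norms.

## 4. Consistency

Define the residuals of $(\zeta,u)$ in (GN) by
$$r_1=\zeta_t+(hu)_x,\qquad r_2=u_t+\zeta_x+\varepsilon uu_x-\mu\big(\tfrac13h^2\Gamma_x+hh_x\Gamma\big).$$

In this section, $O(\eta)$ denotes $\eta$ times a polynomial in $v$ and its $(t,x)$-derivatives, with regular coefficients and no constant term. Such relations may be differentiated in $t$ and $x$. We write $\equiv$ for equality modulo $O(\mu^2)$.

**Lemma 3.** *For both approximations, $r_1\equiv0$ and $r_2\equiv0$.*

*Proof.* **Removing $B$.** Equation (CH) gives $u_t+cu_x+\frac32\varepsilon uu_x=O(\mu)$. By (3.1),
$$\mu u_{xxt}\equiv-\mu cu_{xxx}-\tfrac32\varepsilon\mu(uu_{xxx}+3u_xu_{xx}).$$
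Insert this into (CH). The terms containing $\sigma$ are $O(\sigma\varepsilon\mu\beta)$, hence $O(\mu^2)$ by (1.4). What remains is
$$u_t+cu_x+\tfrac32\varepsilon uu_x+\tfrac16\mu c^5u_{xxx}+\varepsilon\mu c^4\big(\tfrac5{12}uu_{xxx}+\tfrac{41}{24}u_xu_{xx}\big)\equiv0. \tag{4.1}$$

**Removing $c$.** By (3.1), multiplication by a power of $c$ commutes with $\partial_x$ modulo $O(\mu^2)$, and the term $\frac12c_x\zeta$ in (KdV) is $O(\mu^2)$. Substitute
$$\zeta=c\hat\zeta,\qquad \partial_t=c\,\hat\partial_t,\qquad \varepsilon=c\hat\varepsilon,\qquad \mu=c^{-4}\hat\mu,\qquad h=c^2(1+\hat\varepsilon\hat\zeta).$$
Each of (4.1), (KdV), (1.1), (1.2), $r_1$ and $r_2$ becomes, modulo $O(\mu^2)$, a power of $c$ times its own version with $c=1$. Moreover, $\hat\varepsilon$, $\hat\mu$ and $\hat\partial_t$ commute with $\partial_x$ modulo $O(\mu^2)$. It therefore suffices to compute with $c=1$, and we drop the hats.

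**The KdV case.** Here $\varepsilon\le C\mu$. From (1.2) and (KdV),
$$(hu)_x\equiv\big[\zeta+\tfrac34\varepsilon\zeta^2+\tfrac16\mu\zeta_{xx}\big]_x\equiv-\zeta_t,$$
so $r_1\equiv0$. Since $\zeta_t=-\zeta_x+O(\mu)$,
$$u_t\equiv\zeta_t+\tfrac12\varepsilon\zeta\zeta_x-\tfrac16\mu\zeta_{xxx}\equiv-\zeta_x-\varepsilon\zeta\zeta_x-\tfrac13\mu\zeta_{xxx}.$$
Also $u=\zeta+O(\mu)$, $h=1+O(\mu)$ and $\Gamma=-\zeta_{xx}+O(\mu)$. Hence $r_2\equiv0$.

**The Camassa–Holm case.** Here $\varepsilon^2\le C\mu$. Put $X=uu_{xx}$ and $Y=u_x^2$, so that
$$uu_{xxx}=(X-\tfrac12Y)_x,\qquad u_xu_{xx}=\tfrac12Y_x .$$
Equation (4.1) becomes
$$u_t\equiv-\big[u+\tfrac34\varepsilon u^2+\tfrac16\mu u_{xx}+\varepsilon\mu(\tfrac5{12}X+\tfrac{31}{48}Y)\big]_x . \tag{4.2}$$
In particular, $u_{xt}=-u_{xx}-\frac32\varepsilon(X+Y)+O(\mu)$. Therefore (1.1) gives
$$\zeta\equiv u+\tfrac14\varepsilon u^2-\tfrac16\mu u_{xx}-\varepsilon\mu(\tfrac5{12}X+\tfrac{17}{48}Y). \tag{4.3}$$
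We also have $\Gamma=-u_{xx}-\varepsilon(\frac12X+\frac52Y)+O(\mu)$ and $h=1+\varepsilon u+O(\mu)$. Thus
$$\mu\big(\tfrac13h^2\Gamma_x+hh_x\Gamma\big)\equiv\tfrac13\mu\Gamma_x-\varepsilon\mu\big(\tfrac23uu_{xxx}+u_xu_{xx}\big)\equiv-\mu\big[\tfrac13u_{xx}+\varepsilon(\tfrac56X+Y)\big]_x .$$
By (4.2) and (4.3), $u_t+\zeta_x+\varepsilon uu_x$ is congruent to the same expression. So $r_2\equiv0$.

For $r_1$, differentiate (4.3) in time. By (4.2),
$$\begin{aligned}
(\tfrac14\varepsilon u^2)_t&\equiv-\big[\tfrac14\varepsilon u^2+\tfrac14\varepsilon^2u^3+\varepsilon\mu(\tfrac1{12}X-\tfrac1{24}Y)\big]_x,\\
-\tfrac16\mu u_{xxt}&\equiv\big[\tfrac16\mu u_{xx}+\tfrac14\varepsilon\mu(X+Y)\big]_x,\\
-\varepsilon\mu(\tfrac5{12}X+\tfrac{17}{48}Y)_t&\equiv\varepsilon\mu(\tfrac5{12}X+\tfrac{17}{48}Y)_x .
\end{aligned}$$
Adding these three relations to (4.2) gives
$$\zeta_t\equiv-\big[u+\varepsilon u^2+\tfrac14\varepsilon^2u^3-\tfrac16\varepsilon\mu X\big]_x\equiv-(u+\varepsilon\zeta u)_x .$$
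So $r_1\equiv0$. ∎

## 5. Proof of Theorem 1(b)

The computation in Section 4 involves finitely many derivatives of $v$, and their orders do not depend on $k$. Put $\tilde V=(\zeta,u,\delta u_x)$. By (3.3) and (2.1), we can fix an absolute integer $\ell$ such that, for $n=k+\ell$, we have $\tilde V\in C^1(I;G\cap H^k)$ and
$$\|\tilde V\|_k+\|\tilde V_t\|_k\le C,\qquad \|r_1\|_k+\|hr_2\|_k\le C\mu^2 .$$

By (3.2), $\tilde V$ has residual $(r_1,hr_2,0)$ for the Green–Naghdi operator $\mathcal L$. The assumption on the initial depth gives a uniform positive lower bound for $S_0(\tilde V(0))$. After decreasing $T$, Proposition 2(i) provides a solution $(\underline\zeta,\underline u)$ of (GN) on $I$. Proposition 2(ii) then gives the error bound $C\mu^2t$ in $H^{k-2}$.

Finally, we check that every solution of (GN) in $C(I;H^k\times H^k)$ lies in the uniqueness class of Proposition 2. The first equation gives $\zeta\in C^1(I;H^{k-1})$. The second then shows that $hu-\frac\mu3(h^3u_x)_x$ belongs to $C^1(I;L^2)$. By the Lax–Milgram lemma, $h-\frac\mu3\partial h^3\partial$ is a $C^1$ family of isomorphisms from $H^2$ to $L^2$; no uniform bound is needed here. Hence $u\in C^1(I;H^2)$, and so $(\zeta,u,\delta u_x)\in C_tH^3\cap C_t^1H^1$. This completes the proof of Theorem 1. ∎

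## 6. The KdV error is not $O(\varepsilon^2t)$ when $\varepsilon\ll\mu$

Take a flat bottom and a fixed nonzero Schwartz datum $\zeta_0$. Then $r_2|_{t=0}$ is a polynomial in $(\varepsilon,\mu)$ with Schwartz coefficients. By Lemma 3, it has no terms of degree less than two. At $\varepsilon=0$ it equals
$$\big[1-(1-\tfrac\mu3\partial^2)(1+\tfrac\mu6\partial^2)^2\big]\zeta_0'=\tfrac1{12}\mu^2\zeta_0^{(5)}+\tfrac1{108}\mu^3\zeta_0^{(7)} .$$
Hence $\mu^{-2}hr_2|_{t=0}\to\frac1{12}\zeta_0^{(5)}\ne0$ as $\mu\to0$ and $\varepsilon/\mu\to0$.

The exact and approximate solutions agree at $t=0$, so at that time
$$hr_2=\big(h-\tfrac\mu3\partial h^3\partial\big)(u_t-\underline u_t).$$
An error bound $C\varepsilon^2t$ in $L^\infty$ would give $|u_t-\underline u_t|\le C\varepsilon^2$ at $t=0$. Then $\mu^{-2}hr_2|_{t=0}$ would tend to $0$ in the sense of distributions, a contradiction. So under the sole assumption $\varepsilon=O(\mu)$, the bound in Theorem 4 of [1] must be read as $O(\mu^2t)$.
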